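\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Dir}{\mathsf{D}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}

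\begin{document}

\title[Hypercontractions and similarity to normal tuples]{Hypercontractions and similarity to normal tuples in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend to the unit ball of $\C^n$ the classical resolvent tests for similarity to unitary and normal operators. The resolvent is replaced by the inverse of the Dirac operator of the Koszul complex. A commuting tuple is similar to a spherical unitary if and only if it is power bounded and this inverse is bounded uniformly over its M\"obius transforms. For $m\ge n$, an $m$-hypercontraction with finite defect is similar to a normal tuple if and only if it has linear resolvent growth and its Taylor spectrum in the open ball is totally disconnected. The range $m\ge n$ is sharp: for each $m<n$ we construct a counterexample with defect of rank one. We also obtain a homological characterization of the essentially normal quotients of the Drury-Arveson, Hardy and Bergman modules.
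\end{abstract}

\maketitle

\section{Introduction}

The characteristic function $\Theta_T$ of a contraction $T$ owes its place in operator theory to the questions that it answers. A central one is whether $T$ is similar to a normal operator. Sz.-Nagy and Foias \cite[Chapter IX]{NF} proved that $T$ is similar to a unitary if and only if $\Theta_T$ has a bounded inverse on the unit disc $\D$. Equivalently (see also Gohberg and Krein \cite{GK}),
\[
\sup_{a\in\D}\|(I-\bar aT)(a-T)^{-1}\|<\infty .
\]
Van Casteren \cite{vC} extended this test to power bounded operators. Benamara and Nikolski \cite{BN} showed that a contraction with finite defects, whose spectrum $\spec(T)$ is not $\overline{\D}$, is similar to a normal operator if and only if
\begin{equation}\label{eq-classical}
\|(a-T)^{-1}\|\le \frac{C}{\dist(a,\spec(T))}\qquad (a\notin\spec(T)).
\end{equation}
Here a trace class defect is not enough (Kupin and Treil \cite{KT}), but a M\"obius invariant bound on its trace is (Kupin \cite{Ku}).

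In several variables, the model theory of hypercontractions is due to M\"uller and Vasilescu \cite{MV}, following Agler \cite{JA}. Characteristic functions were introduced for row contractions in \cite{BES}, and for hypercontractions by Olofsson \cite{Ol}, Eschmeier \cite{ES}, and Bhattacharjee, Das and Sarkar \cite{BDS}. The last of these papers, which is our starting point, classifies pure hypercontractions up to unitary equivalence. Similarity to shifts has also been studied (see \cite{DFS, JJKX}). However, we know of no counterpart on the ball of any of the tests above.

The one-variable proofs do not carry over. A tuple has no canonical holomorphic resolvent, and there are no Blaschke products. The corona theorem fails on the ball \cite{PWY}. Smooth functions on the sphere need not have pseudoanalytic extensions, which are the main tool for spectra on curves \cite{DEY}.

In this paper we show that the tests nevertheless hold for $m$-hypercontractive $n$-tuples, and that they do so exactly when $m\ge n$. The classical theory is the case $m=n=1$.

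To state the results we need some notation. Throughout, $m$ and $n$ are positive integers, $\B^n$ is the open unit ball of $\C^n$, and $T=(T_1,\dots,T_n)$ is a commuting tuple on a Hilbert space $\clh$, with Taylor spectrum $\spec(T)$. Put
\[
T^*=(T_1^*,\dots,T_n^*),\qquad \sigma_T(X)=\sum_i T_iXT_i^*,\qquad \la T,a\ra=\sum_i\bar a_iT_i .
\]
The tuple $T$ is an \textit{$m$-hypercontraction} if $(\mathrm{id}-\sigma_T)^p(I)\ge0$ for $p=1,m$. Its \textit{defect operator} is then $D=[(\mathrm{id}-\sigma_T)^m(I)]^{1/2}$, and it is \textit{pure} if $\sigma_T^k(I)\to0$ strongly. Row contractions are the case $m=1$. We call $T$ a \textit{spherical isometry} if $\sum T_i^*T_i=I$, and a \textit{spherical unitary} if in addition each $T_i$ is normal. We call $T$ \textit{power bounded} if both sequences $\sigma_T^k(I)$ and $\sigma_{T^*}^k(I)$ are bounded.

Let $\iota_i$ be the adjoint of $e_i\wedge\cdot$ on the exterior algebra $\bigwedge\C^n$. The Koszul differential and the Dirac operator \cite{Va, Ar} of $T$ act on $\clh\otimes\bigwedge\C^n$ by
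\[
\delta_T=\sum_iT_i\otimes\iota_i,\qquad \Dir(T)=\delta_T+\delta_T^* .
\]
Set
\[
\gamma(T)=\inf\{\|\Dir(T)\xi\|:\|\xi\|=1\}.
\]
Then $\gamma(T)>0$ if and only if $0\notin\spec(T)$, see \cite{Va}. Let $\vp_a$ be the involutive automorphism of $\B^n$ exchanging $0$ and $a$. A tuple with $\spec(T)\subseteq\overline{\B^n}$ has \textit{linear resolvent growth} if, for some $c>0$,
\begin{equation}\label{eq-LRG}
\gamma(\vp_a(T))\ge c\min_{\lambda\in\spec(T)}|\vp_a(\lambda)|\qquad(a\in\B^n).
\end{equation}
For $n=1$ this follows from \eqref{eq-classical}, because $\vp_a(z)^{-1}=\bar a+(1-|a|^2)(a-z)^{-1}$.

After some preliminaries in Section \ref{sec-prel}, we prove the first test in Section \ref{sec-forms} (Theorem \ref{thm-unitary}):

\smallskip
\textit{$T$ is similar to a spherical unitary if and only if it is power bounded and $\inf_a\gamma(\vp_a(T))>0$.}
\smallskip

\noindent Power boundedness is automatic for $m$-hypercontractions with $m\ge n$. Applied in the Calkin algebra, the theorem characterizes essential normality for all hypercontractions with finite defect (Corollary \ref{cor-ess}).

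For an $m$-hypercontraction $T$ and $z\in\B^n$, put
\[
q_T(z)=(1-|z|^2)^m\,D(I-\la T,z\ra^*)^{-m}(I-\la T,z\ra)^{-m}D ,
\]
a positive contraction on $\cld=\overline{\ran}\,D$. If $T$ is pure and $\Phi_T$ is its characteristic function, then $q_T(z)=I-(1-|z|^2)^{m-1}\Phi_T(z)\Phi_T(z)^*$ by \cite[Section 3]{BDS}. The condition
\begin{equation}\label{eq-UTB}
\sup_{z\in\B^n}\tr q_T(z)<\infty
\end{equation}
holds whenever $D$ has finite rank. For $m=n=1$ it is Kupin's condition on $T^*$. Sections \ref{sec-kernels} and \ref{sec-normal} lead to our main result (Theorem \ref{thm-normal}), which contains the theorems of \cite{BN} and \cite{Ku}:

\smallskip
\textit{Let $m\ge n$. An $m$-hypercontraction satisfying \eqref{eq-UTB} is similar to a commuting normal tuple if and only if $\spec(T)\cap\B^n$ is totally disconnected and $T$ has linear resolvent growth.}
\smallskip

\noindent Finally, in Section \ref{sec-sharp} we show that both tests fail for $m$-hypercontractions whenever $m<n$, even with defect of rank one (Theorem \ref{thm-sharp}). Thus the boundary of the theory is the Hardy space ($m=n$), and the Drury-Arveson space ($m=1$) lies outside it as soon as $n\ge2$.

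\section{Preliminaries and power bounded tuples}\label{sec-prel}

For $a\in\B^n$ and $z,w\in\overline{\B^n}$, write
\[
t_z=1-|z|^2,\qquad d(z,w)=|1-\la z,w\ra|,\qquad h_a(z)=\frac{t_a}{1-\la z,a\ra}.
\]
We use freely the elementary geometry of the ball \cite{Ru, Zhu}. In particular, $d^{1/2}$ satisfies the triangle inequality, $t_z\le2d(z,w)$, and $d(z,w)\le 2d(rz,w)$ for $0\le r\le1$. Let $P_b$ be the projection onto $\C b$ and let $L_b=t_b^{-1}P_b+t_b^{-1/2}(I-P_b)$. Then $\vp_b(z)=h_b(z)L_b(b-z)$ and
\begin{equation}\label{eq-mob}
1-\la\vp_b(z),\vp_b(a)\ra=\frac{t_b\,(1-\la z,a\ra)}{(1-\la z,b\ra)(1-\la b,a\ra)}.
\end{equation}
The Bergman distance $\beta$ is normalized by $\tanh\beta(a,b)=|\vp_a(b)|$, and $\B(a,R)$ is the Bergman ball of radius $R$ about $a$. The invariant volume is $d\tau(a)=t_a^{-n-1}dV(a)$, and $d\zeta$ is the normalized surface measure on the sphere.

For a Hilbert space $\cle$, let $\bH_m(\B^n,\cle)$ be the space with reproducing kernel $(1-\la z,w\ra)^{-m}I_\cle$. The monomials are orthogonal and
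\[
\|z^\alpha\|^{-2}=\rho_m(\alpha):=\frac{(m+|\alpha|-1)!}{\alpha!\,(m-1)!}.
\]
For $m=n$ this is the Hardy space.

We need the following form of the model theorem of \cite{MV}. If $T$ is an $m$-hypercontraction, then $T^*$ is unitarily equivalent to the restriction of $M_z^*\oplus U$ to an invariant subspace. Here $M_z$ is the shift on $\bH_m(\B^n,\cld)$ and $U$ is a spherical unitary. Moreover, the map $(\Pi y)(z)=D(I-\la T,z\ra^*)^{-m}y$ into $\bH_m(\B^n,\cld)$ satisfies
\begin{equation}\label{eq-model}
\|y\|^2=\|\Pi y\|^2+\lim_k\la\sigma_T^k(I)y,y\ra\qquad(y\in\clh).
\end{equation}
On homogeneous polynomials of degree $k$ we have $\sum M_{z_i}^*M_{z_i}=\frac{k+n}{k+m}$. So if $m\ge n$, then $\sum T_i^*T_i\le I$, and $T$ is power bounded.

\begin{Lemma}\label{lem-gap}
If a bounded operator $\kappa$ satisfies $\delta_T\kappa+\kappa\delta_T=I$, then $\gamma(T)\ge1/\|\kappa\|$. If $\gamma(T)>0$, then the component of $\Dir(T)^{-1}$ which raises degrees by one is such an operator, and its norm is at most $1/\gamma(T)$.
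\end{Lemma}

\begin{proof}
Write $\xi=\xi_0+\xi_1$ with $\xi_0\in\ker\delta_T$ and $\xi_1\perp\ker\delta_T$. Then $\delta_T^*\xi_1=0$, so
\[
\|\xi_0\|^2=\la\kappa\xi_0,\delta_T^*\xi_0\ra,\qquad\|\xi_1\|^2=\la\kappa\delta_T\xi_1,\xi_1\ra .
\]
The first claim follows, since $\|\Dir(T)\xi\|^2=\|\delta_T^*\xi_0\|^2+\|\delta_T\xi_1\|^2$. For the second, the component in question is $\delta_T^*\Dir(T)^{-2}$, and $\Dir(T)^2=\delta_T\delta_T^*+\delta_T^*\delta_T$ commutes with $\delta_T$.
\end{proof}

It follows that conjugation by an invertible operator $G$ changes $\gamma$ at most by the factor $\|G\|\|G^{-1}\|$. For a normal tuple $N$ we have $\Dir(N)^2=\sum N_i^*N_i\otimes I$. Hence \textit{every tuple with spectrum in $\overline{\B^n}$ which is similar to a normal tuple has linear resolvent growth}.

From now on we write
\[
T_a=\vp_a(T),\qquad H_a=h_a(T),\qquad\gamma_a=\gamma(T_a).
\]
For $R\ge1$, let $\Sigma_R=\B(0,R+1)\setminus\B(0,R)$ and
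\[
X_R=\int_{\Sigma_R}H_a^{*n}H_a^n\,d\tau(a),\qquad Y_R=\int_{\Sigma_R}H_a^{n}H_a^{*n}\,d\tau(a).
\]

\begin{Lemma}\label{lem-pb}
If $\sup_k\|\sigma_T^k(I)\|<\infty$, then $\spec(T)\subseteq\overline{\B^n}$, and $H_a$ and $T_a$ are bounded uniformly in $a$. If $T$ is power bounded, then $X_R$ and $Y_R$ are bounded uniformly in $R$, and
\[
\|\sigma_{T^*}(X_R)-X_R\|+\|\sigma_T(Y_R)-Y_R\|\to0\qquad(R\to\infty).
\]
\end{Lemma}

\begin{proof}
A unitary change of variables does not alter $\sigma_T$, so let $a=(r,0,\dots,0)$ with $r\ge 0$. From $\sigma_T^k(I)=\sum_{|\alpha|=k}\rho_1(\alpha)T^\alpha T^{*\alpha}$ we get
\[
\|T_1^k\|\le C,\qquad\|T_1^kT_j\|\le C(k+1)^{-1/2}\quad(j\ge2).
\]
The first bound holds in every orthonormal system of coordinates, so $\spec(T)\subseteq\overline{\B^n}$. Summing Neumann series now bounds $H_a$, and also the components $r-T_1H_a$ and $-t_a^{1/2}T_j(I-rT_1)^{-1}$ of $T_a$.

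Next, $\int|\zeta^\alpha|^2d\zeta=1/\rho_n(\alpha)$ gives
\[
(1-r^2)^{-n}\int H_{r\zeta}^nH_{r\zeta}^{*n}\,d\zeta=\sum_kp_k(r)\,\sigma_T^k(I),
\]
where $p_k(r)=(1-r^2)^n\binom{n+k-1}{k}r^{2k}$. The $p_k(r)$ form a unimodal probability distribution whose maximum tends to $0$ as $r\to1$. Hence $\sum_k|p_k(r)-p_{k-1}(r)|\to0$, with $p_{-1}=0$. Up to a constant, $Y_R$ is the integral of the displayed expression against $r^{2n-1}(1-r^2)^{-1}dr$ over $[\tanh R,\tanh(R+1)]$, and this measure has mass at most $1$. The claims for $Y_R$ follow, and $X_R$ is treated in the same way.
\end{proof}

\begin{Lemma}\label{lem-FP}
If $V$ is a spherical isometry on $\clh$ and $V^*$ is similar to a spherical isometry, then $V$ is a spherical unitary.
\end{Lemma}

\begin{proof}
Let $GV_i^*=W_iG$, with $G$ invertible and $W$ a spherical isometry. By Athavale's theorem \cite{At}, $V$ and $W$ have commuting normal extensions $U$ on $\clk$ and $U'$ on $\clk'$. The operator $J=GP_\clh:\clk\to\clk'$ satisfies $JU_i^*=U_i'J$. By the Fuglede-Putnam theorem, $JU_i=U_i'^*J$. So $\ker J=\clk\ominus\clh$ is invariant under $U$, and $\clh$ reduces $U$.
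\end{proof}

\section{Resolvent forms and spherical unitaries}\label{sec-forms}

In this section $T$ is power bounded, and constants may depend on $T$. We will express the identity operator as an integral over $\Sigma_R$ of operators $H_a^nA(a)H_a^n$ with $A(a)$ bounded, plus residues. We use Andersson's formalism for Taylor's functional calculus \cite{An1, An2} and the weight of Berndtsson and Andersson \cite{BA}. The additional ingredient is a homotopy which places powers of $H_a$ on both sides.

Consider $\clh$-valued differential forms in the variable $a\in\B^n$. Pointwise norms are taken in the Bergman metric, with $da_1,\dots,da_n$ orthonormal at $0$. Let $\delta$ be interior multiplication by $\sum(a_i-T_i)\,\partial/\partial a_i$. It anticommutes with $\db$, so $\nabla=\delta-\db$ satisfies $\nabla^2=0$.

\begin{Lemma}\label{lem-u}
For each $x\in\clh$ there is a smooth form $u=u_1+\dots+u_n$ on $\B^n\setminus\spec(T)$, with $u_p$ of bidegree $(p,p-1)$, such that $\nabla u=x$ and
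\[
u_p(a)=H_a^{p-n}A_p(a)H_a^nx,\qquad\|A_p(a)\|\le C\gamma_a^{1-2p}.
\]
\end{Lemma}

\begin{proof}
Fix $b\in\B^n$ and use the affine coordinates $w=L_b(a-b)$. Then
\[
v:=\vp_b(a)=\frac{-w}{1-\la w,b\ra}.
\]
Since $\vp_b$ is an isometry, the matrix of the Bergman metric in the coordinates $w$ is the identity at $w=0$, and its first derivatives there are bounded independently of $b$. By \eqref{eq-mob},
\begin{equation}\label{eq-HH}
H_bH_a^{-1}=\frac{I-\la T_b,v\ra}{(1-|v|^2)(1-\la w,b\ra)}.
\end{equation}
In the frame $dw_1,\dots,dw_n$, the operator $\delta$ on forms of bidegree $(\cdot,0)$ is the Koszul differential of $L_b(a-T)=w+H_b^{-1}T_b$. Thus
\[
\tilde\delta:=H_a\delta=H_aH_b^{-1}\,\delta_{T_b+H_bw}.
\]
In particular, $\gamma_b>0$ if and only if $b\notin\spec(T)$. The operator $\tilde\delta+\tilde\delta^*$, with the adjoint taken in the Bergman metric, equals $\Dir(T_b)$ at $w=0$. By \eqref{eq-HH} and Lemma \ref{lem-pb}, its first derivatives at $w=0$ are bounded independently of $b$.

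Off the spectrum, let $\kappa$ be the component of $(\tilde\delta+\tilde\delta^*)^{-1}$ which raises degrees by one. It is smooth, it does not depend on the coordinates, and $\tilde\delta\kappa+\kappa\tilde\delta=I$. At $w=0$ we have
\[
\|\kappa\|\le\gamma_b^{-1},\qquad\|\partial\kappa/\partial\bar w_j\|\le C\gamma_b^{-2}.
\]
Define
\[
s=H_a^{p+1-n}\,\kappa\,H_a^{n-p}\qquad\text{on $(p,0)$-forms},
\]
and extend $s$ to all forms so that it anticommutes with each $d\bar a_j\wedge\cdot$. As $H_a$ commutes with $\delta$, we get $\delta s+s\delta=I$. Put
\[
s'=\db s+s\db=\sum_jd\bar w_j\wedge\frac{\partial s}{\partial\bar w_j}.
\]
By \eqref{eq-HH} and the bound $\gamma_b\le C$, the value of $s'$ at $b$ on $(p,\cdot)$-forms is $H_b^{p+1-n}A'H_b^{n-p}$ with $\|A'\|\le C\gamma_b^{-2}$.

Now let $u_1=sx$ and $u_{p+1}=s\db u_p$. Then $\delta u_1=x$ and, by induction,
\[
\delta u_{p+1}=\db u_p+s\db\delta u_p=\db u_p,\qquad \db u_p=(s')^px .
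\]
Since $u_{n+1}=0$ for degree reasons, $\nabla u=x$. In the product $u_p=s(s')^{p-1}x$ the inner powers of $H_a$ cancel, and this gives the estimate.
\end{proof}

We next introduce the weight. Let $\theta=t_a^{-1}\sum\bar a_i\,da_i$ and $\Omega=-\db\theta$. Then $\Omega$ is a constant multiple of the K\"ahler form of the Bergman metric, and $I+\nabla\theta=H_a^{-1}+\Omega$. Hence the form
\[
g=(H_a^{-1}+\Omega)^{-n}=\sum_{j=0}^n\binom{-n}{j}H_a^{n+j}\Omega^j,
\]
whose coefficients commute with $T$, satisfies $\nabla g=0$. Let
\[
\omega=\sum_{p=1}^n\binom{-n}{n-p}H_a^{2n-p}\,\Omega^{n-p}\wedge u_p
\]
be the $(n,n-1)$-component of $g\wedge u$. The $(n,n)$-component of the equation $\nabla(g\wedge u)=gx$, together with Lemma \ref{lem-u}, gives
\begin{equation}\label{eq-omega}
d\omega=c_n'H_a^{2n}x\,d\tau,\qquad\omega=H_a^nA(a)H_a^nx,\qquad\|A(a)\|\le C\gamma_a^{1-2n},
\end{equation}
with a constant $c_n'\ne0$.

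Let $\lambda\in\B^n$ be an isolated point of $\spec(T)$, and let $E_\lambda$ be its spectral idempotent. By the construction of Taylor's calculus (\cite{Ta}, see \cite{An1} for this formulation), there is $c_n\neq0$, depending only on $n$, such that
\begin{equation}\label{eq-taylor}
\int_{\partial\B(\lambda,\ve)}f\,u_n=c_n\,f(T)E_\lambda x
\end{equation}
for all polynomials $f$ and all small $\ve>0$.

Suppose that $T$ has linear resolvent growth. On $\partial\B(\lambda,\ve)$ we have $\gamma_a\ge c\tanh\ve$, so $u_p=O(\ve^{1-2p})$. The area of this sphere is $O(\ve^{2n-1})$. Taking $f=a_i-\lambda_i$ in \eqref{eq-taylor} and letting $\ve\to0$, we find that $T_iE_\lambda=\lambda_iE_\lambda$. In particular $H_\lambda E_\lambda=E_\lambda$, and the same estimates give
\begin{equation}\label{eq-res}
\lim_{\ve\to0}\int_{\partial\B(\lambda,\ve)}\omega=c_nH_\lambda^nE_\lambda x=c_nE_\lambda x .
\end{equation}
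By \eqref{eq-omega} and Lemma \ref{lem-pb}, the left side has norm at most $C\|x\|$, with $C$ independent of $\lambda$. This proves the following.

\begin{Proposition}\label{prop-idem}
Let $T$ be power bounded with linear resolvent growth. There is $M$ such that $\|E_\lambda\|\le M$ and $T_iE_\lambda=\lambda_iE_\lambda$ for all $i$ and every isolated point $\lambda\in\B^n$ of $\spec(T)$.
\end{Proposition}

The next estimate underlies both similarity theorems.

\begin{Proposition}\label{prop-key}
Let $T$ be power bounded with linear resolvent growth. Suppose that $\Lambda=\spec(T)\cap\B^n$ has at most $N_0$ points in each Bergman ball of radius $2$. Then for each $R\ge1$ there are a scalar $b_R$ and a finitely supported function $\chi_R:\Lambda\to[0,1]$, equal to $1$ on $\Lambda\cap\B(0,R)$, such that
\begin{equation}\label{eq-key}
\Big|\Big\la b_Rx-\sum_{\lambda}\chi_R(\lambda)E_\lambda x,\,y\Big\ra\Big|^2\le C\la X_Rx,x\ra\la Y_Ry,y\ra\qquad(x,y\in\clh).
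\end{equation}
Here $C$ is independent of $R$, and $C^{-1}\le|b_R|\le C$.
\end{Proposition}

\begin{proof}
Assume $N_0\ge1$, put $\ve=1/(4N_0)$, and let $O=\bigcup_{\lambda\in\Lambda}\B(\lambda,\ve)$. Let $\ell(a)$ be the infimum, over piecewise smooth paths from $\B(0,R)$ to $a$, of the Bergman length of the part of the path outside $O$. Then $\ell$ is $1$-Lipschitz, vanishes on $\B(0,R)$, and is locally constant on $O$.

Along a path from $p\in\B(0,R)$ to a point $a\notin\B(0,R+1)$, the function $\beta(p,\cdot)$ takes every value in $[0,1]$. The values in $[0,1]$ that it takes on $O$ form a set of measure at most $2\ve N_0=1/2$. So $\ell(a)\ge1/2$.

Let $\chi_R=\max(1-2\ell,0)$. It equals $1$ on $\B(0,R)$ and $0$ off $\B(0,R+1)$. Its differential is bounded, and vanishes almost everywhere off $\Sigma_R\setminus O$. On that set $\gamma_a\ge c\tanh\ve$. Apply Stokes' theorem to $\chi_R\omega$ outside small balls about the points of $\Lambda$. By \eqref{eq-omega} and \eqref{eq-res},
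\[
-c_n\sum_\lambda\chi_R(\lambda)E_\lambda x=\int_{\Sigma_R}d\chi_R\wedge\omega+c_n'\int\chi_RH_a^{2n}x\,d\tau .
\]
The mean value property on circles gives
\[
\int_{\B(0,R)}H_a^{2n}\,d\tau=\Big(\int_{\B(0,R)}t_a^{n-1}\,dV\Big)I,
\]
and this term defines $b_R$. The remaining terms have the form $\int_{\Sigma_R}H_a^n\tilde A(a)H_a^nx\,d\tau$ with $\|\tilde A(a)\|\le C$. The Cauchy-Schwarz inequality now yields \eqref{eq-key}.
\end{proof}

\begin{Corollary}\label{cor-ker}
In the setting of Proposition \ref{prop-key}, let $E$ be a bounded idempotent commuting with $T$ such that $EE_\lambda=E_\lambda E=E_\lambda$ for all $\lambda\in\Lambda$. Then $T|_{\ker E}$ and $T^*|_{\ker E^*}$ are similar to spherical unitaries.
\end{Corollary}

\begin{proof}
Take $x=y$ in \eqref{eq-key}, with $x$ in $\ker E$ or in $\ker E^*$. In both cases $\la E_\lambda x,x\ra=0$. Since $X_R$ and $Y_R$ are bounded, both of their quadratic forms are bounded below on each of these subspaces, uniformly in $R$.

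Let $X$ and $Y$ be weak operator cluster points of $X_R$ and $Y_R$ as $R\to\infty$. By Lemma \ref{lem-pb}, $\sum T_i^*XT_i=X$ and $\sum T_iYT_i^*=Y$. So $T|_{\ker E}$ and $T^*|_{\ker E^*}$ are spherical isometries in the equivalent norms defined by $X$ and $Y$. The orthogonal projection of $\ker E^*$ to $\ker E$ is invertible and intertwines $T^*|_{\ker E^*}$ with $(T|_{\ker E})^*$. Now apply Lemma \ref{lem-FP}.
\end{proof}

If $\inf_a\gamma_a>0$, the corollary applies with $\Lambda=\emptyset$ and $E=0$. Conversely, a spherical unitary is power bounded and has $\gamma_a=1$ for all $a$. Power boundedness and the positivity of $\inf_a\gamma_a$ are preserved by similarity. We have arrived at our first theorem.

\begin{Theorem}\label{thm-unitary}
A commuting $n$-tuple $T$ is similar to a spherical unitary if and only if it is power bounded and
\begin{equation}\label{eq-inf}
\inf_{a\in\B^n}\gamma(\vp_a(T))>0 .
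\end{equation}
In particular, for $m\ge n$, an $m$-hypercontraction is similar to a spherical unitary if and only if \eqref{eq-inf} holds.
\end{Theorem}

We close the section with an application to essential normality, a property studied by Arveson \cite{Ar2} for graded modules. Let $\dim\clh=\infty$, and let $\pi$ be the quotient map onto the Calkin algebra followed by a faithful unital representation.

\begin{Corollary}\label{cor-ess}
Let $T$ be a row contraction such that $I-\sigma_T(I)$ is compact. Then all the commutators $[T_i^*,T_j]$ are compact if and only if $\inf_a\gamma(\pi(\vp_a(T)))>0$.
\end{Corollary}

\begin{proof}
The tuple $\pi(T)^*$ is a spherical isometry. It is therefore subnormal, so $\sum\pi(T_i)^*\pi(T_i)\le I$ and $\pi(T)$ is power bounded. By Theorem \ref{thm-unitary} and Lemma \ref{lem-FP}, the infimum is positive exactly when $\pi(T)$ is normal.
\end{proof}

By the model theorem, the corollary covers every $m$-hypercontraction with finite defect, for all $m\ge1$. In particular it covers every quotient module of $\bH_m(\B^n,\C^N)$, graded or not.

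\section{Uniformly minimal families of kernel functions}\label{sec-kernels}

In this section we work on $\B^m$, so that $H^2=\bH_m(\B^m,\cle)$ is the Hardy space. Let $k_z(w)=t_z^{m/2}(1-\la w,z\ra)^{-m}$, and let $P[f](z)=\int f|k_z|^2d\zeta$ be the invariant Poisson integral.

Fix a finite set $F\subset\B^m$ and non-zero subspaces $\cle_\lambda\subseteq\cle$, $\lambda\in F$. For $c=(c_\lambda)\in\bigoplus\cle_\lambda$, put $Vc=\sum k_\lambda c_\lambda$. We assume \textit{uniform minimality}:
\begin{equation}\label{eq-UM}
\|c_\lambda\|\le M\|Vc\|\qquad(c\in{\textstyle\bigoplus}\,\cle_\mu,\ \lambda\in F).
\end{equation}
The constants below do not depend on $F$ or on the spaces $\cle_\lambda$. We first derive the Carleson condition
\begin{equation}\label{eq-carl}
\sum_{\lambda\in F}(1-|\vp_a(\lambda)|^2)^m=\sum_{\lambda\in F}\frac{t_a^m\,t_\lambda^m}{d(a,\lambda)^{2m}}\le A\qquad(a\in\B^m).
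\end{equation}
For $\cle=\C$ this is due to Thomas \cite{Th} and Amar \cite{Am1}. Let $\clq$ be the closure of $\ran V$, and define $q(z)$ on $\cle$ by $\la q(z)\xi,\xi\ra=\|P_\clq k_z\xi\|^2$.

\begin{Lemma}\label{lem-carl}
If $\tr q(z)\le A_0$ on $\B^m$, then \eqref{eq-carl} holds with $A=A(m,M,A_0)$.
\end{Lemma}

\begin{proof}
Shrinking the spaces, we may assume that $\cle_\lambda=\C\xi_\lambda$ with $\|\xi_\lambda\|=1$, and that $\dim\cle<\infty$. The unitary $f\mapsto k_a\,(f\circ\vp_a)$ takes $k_z\xi$ to a unimodular multiple of $k_{\vp_a(z)}\xi$. So the hypotheses are M\"obius invariant, and it suffices to bound $\sum t_\lambda^m$.

Suppose that $\lambda_1,\dots,\lambda_N$ are distinct points of $F\cap\B(0,2)$. Orthonormalize the vectors $k_{\lambda_j}\xi_{\lambda_j}$ by the Gram-Schmidt process to get $f_1,\dots,f_N$. By \eqref{eq-UM}, $\|f_j(\lambda_j)\|\ge1/M$. Also $\sum\|f_j(z)\|^2\le A_0t_z^{-m}$. Integrating over $\B(0,3)$ and using the sub-mean value inequality, we obtain $N\le CA_0M^2$. By invariance, the same bound holds in every Bergman ball of radius $2$.

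The space $\cls=\clq^\perp$ is invariant under multiplication by $k_z$ and $1/k_z$. Hence, for a unit vector $\xi$,
\[
v_\xi(z):=\|P_\cls k_z\xi\|^2=1-\inf_{f\in\cls}P\big[\|\xi-f\|^2\big](z).
\]
Thus $v_\xi$ is a smooth supremum of functions annihilated by the invariant Laplacian $\tilde\Delta$, so $\tilde\Delta v_\xi\ge0$. Completing $\xi$ to an orthonormal basis, we see that
\[
-\tilde\Delta\tr q\ge\tilde\Delta v_\xi\ge0.
\]

Suppose that $0\in F$, and write $v=v_{\xi_0}$. By \eqref{eq-UM} there is $f\in H^2$ with $\|f\|\le M$ and $\la f(0),\xi_0\ra=1$ which is orthogonal to $k_\lambda\xi_\lambda$ for $\lambda\ne0$. Then $z_1f\in\cls$, whence
\[
v(z)\ge M^{-2}\,t_z^m\,|z_1|^2\,|\la f(z),\xi_0\ra|^2,\qquad v(0)=0.
\]
So $\tilde\Delta v(0)\ge4M^{-2}$. By Cauchy's estimates, the derivatives of $v$ of order at most three are bounded on $\{|z|\le1/2\}$ in terms of $m$ alone. By invariance, there is therefore $\ve=\ve(m,M)\in(0,1)$ such that $-\tilde\Delta\tr q\ge M^{-2}$ on $\B(\lambda,\ve)$ for every $\lambda\in F$.

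These balls have bounded overlap. The invariant Green function $G$ with pole at $0$ satisfies $G(z)\ge ct_z^m$, and the Riesz decomposition of a non-negative superharmonic function gives
\[
\int G\,(-\tilde\Delta\tr q)\,d\tau\le\tr q(0)\le A_0
\]
(see \cite[Chapter 6]{St}). Hence $\sum t_\lambda^m\le A$.
\end{proof}

The second lemma is a tool of the type found by Shapiro and Shields \cite{SS} and by Schuster and Seip \cite{ScS} on the disc; for the ball see Amar \cite{Am2}. Its last step borrows the IMS localization device from the theory of Schr\"odinger operators.

We use three standard facts (see also \cite[Chapter 5]{Zhu}). First, \eqref{eq-carl} implies H\"ormander's embedding \cite{Ho}:
\begin{equation}\label{eq-horm}
\sum_\lambda t_\lambda^m\,P[f](\lambda)^p\le C\int f^p\,d\zeta\qquad(f\ge0,\ 1<p<\infty).
\end{equation}
Second, for $b$ in the non-isotropic $BMO$ of the sphere, the John-Nirenberg inequality gives $P\big[|b-P[b](a)|^3\big](a)\le C\|b\|_{BMO}^3$. Third, the commutator of $b$ with the Szeg\H{o} projection has norm at most $C\|b\|_{BMO}$ on $L^2$, and hence on $L^2\otimes\cle$ \cite{CRW}.

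\begin{Lemma}\label{lem-riesz}
If \eqref{eq-UM} and \eqref{eq-carl} hold, then $C^{-1}\|c\|\le\|Vc\|\le C\|c\|$ with $C=C(m,M,A)$.
\end{Lemma}

\begin{proof}
The upper bound is the dual form of \eqref{eq-horm} with $p=2$. For the lower bound, put
\[
N_t(z)=\sum_{t_\lambda\ge t}|h_\lambda(z)|^{2m},\qquad N(z)=\sum_\lambda|h_\lambda(z)|^{2m},\qquad L(a)=N_{t_a}(a).
\]

\textit{Step 1.} Let $0<s\le1$, $z=|z|\zeta$ with $|\zeta|=1$, and $a=\sqrt{1-s}\,\zeta$. If $s\le t_\lambda<2s$, then $d(a,\lambda)\le4d(z,\lambda)$. So \eqref{eq-carl} gives
\begin{equation}\label{eq-layer}
\sum_{s\le t_\lambda<2s}|h_\lambda(z)|^{2m}\le C\qquad(z\in\overline{\B^m}).
\end{equation}
By the triangle inequality for $d^{1/2}$,
\[
\big||h_\lambda(z)|^{2m}-|h_\lambda(w)|^{2m}\big|\le C\big(|h_\lambda(z)|^{2m}+|h_\lambda(w)|^{2m}\big)\big(d(z,w)/t_\lambda\big)^{1/2}.
\]
Summing with the help of \eqref{eq-layer} for $s=2^jt$, we get
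\begin{equation}\label{eq-lip}
|N_t(z)-N_t(w)|\le C\big(d(z,w)/t\big)^{1/2}.
\end{equation}
Hence $P\big[|N_{t_a}-L(a)|\big](a)\le C$, by \cite[Proposition 1.4.10]{Ru}.

For every $\zeta$, one of $d(a,\zeta)$ and $d(\lambda,\zeta)$ is at least $d(a,\lambda)/4$. So
\[
P\big[|h_\lambda|^{2m}\big](a)=t_\lambda^m\int|k_\lambda|^2|k_a|^2d\zeta\le C\,\frac{t_\lambda^m\,t_a^m}{d(a,\lambda)^{2m}}\qquad(t_\lambda<t_a).
\]
With \eqref{eq-carl}, this yields $P\big[|N-L(a)|\big](a)\le C$ for all $a$. Consequently
\begin{equation}\label{eq-bmo}
\|N\|_{BMO}\le C,\qquad P\big[|N-L(a)|^3\big](a)\le C .
\end{equation}

\textit{Step 2.} We claim that for every interval $\mathcal I$ of length $W\ge1$,
\begin{equation}\label{eq-window}
\sum_{L(\lambda)\in\mathcal I}|h_\lambda(\zeta)|^{2m+2}\le CW\qquad(|\zeta|=1).
\end{equation}
For $j\ge0$, consider the points $\lambda$ in this sum with $2^{-j}<|h_\lambda(\zeta)|\le2^{1-j}$. By \eqref{eq-lip}, the corresponding numbers $N_{t_\lambda}(\zeta)$ lie in an interval of length $W+C2^{j/2}$. Let $t'$ and $t''$ be the least and the greatest value of $t_\lambda$ among these points. The sum of $|h_\lambda(\zeta)|^{2m}$ over them is at most
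\[
N_{t'}(\zeta)-N_{t''}(\zeta)+\sum_{t_\lambda=t''}|h_\lambda(\zeta)|^{2m}\le W+C2^{j/2}.
\]
Multiplying by $4^{1-j}$ and summing over $j$ proves \eqref{eq-window}.

\textit{Step 3.} For real $s$, write $e^{isL}c=(e^{isL(\lambda)}c_\lambda)$. We claim that
\begin{equation}\label{eq-comm}
\|V(e^{isL}c)\|\le\|Vc\|+C|s|\,\|c\| .
\end{equation}
Let $f\in H^2$ be a unit vector, and let $f_1$ be the Szeg\H{o} projection of $e^{-isN}f$. Since $\|e^{-isN}\|_{BMO}\le C|s|$, the function $f_2=e^{-isN}f-f_1$ has $L^2$-norm at most $C|s|$. By H\"older's inequality and \eqref{eq-bmo},
\[
\|e^{-isL(\lambda)}f(\lambda)-f_1(\lambda)\|\le P\big[\|f_2\|\big](\lambda)+C|s|\,P\big[\|f\|^{3/2}\big](\lambda)^{2/3}.
\]
Now \eqref{eq-horm}, with $p=2$ and $p=4/3$, gives
\[
|\la f,V(e^{isL}c)\ra-\la f_1,Vc\ra|\le C|s|\,\|c\|.
\]
As $\|f_1\|\le1$, this proves \eqref{eq-comm}.

\textit{Step 4.} For a bounded holomorphic function $\phi$ we have $M_\phi^*Vc=V\big((\overline{\phi(\mu)}c_\mu)_\mu\big)$. Take $\phi=h_\lambda^{m+1}$, so that $\phi(\lambda)=1$. Then \eqref{eq-UM} gives
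\[
\|c_\lambda\|^2\le M^2\int|h_\lambda(\zeta)|^{2m+2}\,\|(Vc)(\zeta)\|^2\,d\zeta .
\]
Fix $\psi\in C_c^\infty(0,1)$ with $\|\psi\|_{L^2}=1$, and for $r\in\mathbb R$ set
\[
c^r_\lambda=W^{-1/2}\,\psi\big((L(\lambda)-r)/W\big)\,c_\lambda .
\]
The last inequality and \eqref{eq-window} show that $\|c^r\|^2\le CW\|Vc^r\|^2$. Integrate in $r$, and use Plancherel's theorem and \eqref{eq-comm}:
\[
\begin{split}
\|c\|^2&\le CW\int W|\hat\psi(Ws)|^2\,\|V(e^{isL}c)\|^2\,ds\\
&\le CW\|Vc\|^2+CW^{-1}\|c\|^2 .
\end{split}
\]
For large $W$ the last term is absorbed in the left side.
\end{proof}

\section{Hypercontractions and normal tuples}\label{sec-normal}

Let $m\ge n$, and let $T$ be an $m$-hypercontraction with linear resolvent growth. Suppose for the moment that $\Lambda=\spec(T)\cap\B^n$ is discrete. By Proposition \ref{prop-idem}, $\|E_\lambda\|\le M$, and $T_i^*=\bar\lambda_i$ on $\clh_\lambda=\ran E_\lambda^*$.

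The seminorm defined by the limit in \eqref{eq-model} vanishes on each $\clh_\lambda$. So $\Pi$ is isometric on the span of these spaces. Moreover,
\[
(\Pi y)(z)=(1-\la z,\lambda\ra)^{-m}Dy\qquad(y\in\clh_\lambda).
\]
Regard $\B^n$ as $\B^n\times\{0\}\subseteq\B^m$. Then $\bH_m(\B^n,\cld)$ is, isometrically, the subspace of $\bH_m(\B^m,\cld)$ of functions of the first $n$ variables. Thus $\Pi\clh_\lambda=k_\lambda\cle_\lambda$ with $\cle_\lambda=D\clh_\lambda$. Since $E_\lambda E_\mu=0$ for $\lambda\neq\mu$, condition \eqref{eq-UM} holds for every finite $F\subseteq\Lambda$.

\begin{Proposition}\label{prop-carl}
In this situation, if \eqref{eq-carl} holds for all finite $F\subseteq\Lambda$ with one constant $A$, then $T$ is similar to a commuting normal tuple.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem-riesz},
\begin{equation}\label{eq-riesz}
C^{-1}\sum\|y_\lambda\|^2\le\Big\|\sum y_\lambda\Big\|^2\le C\sum\|y_\lambda\|^2
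\end{equation}
for finite sums with $y_\lambda\in\clh_\lambda$. Condition \eqref{eq-carl} also bounds the number of points of $\Lambda$ in Bergman balls of radius $2$. So Proposition \ref{prop-key} applies, and it shows that $\|\sum\chi_R(\lambda)E_\lambda^*\|\le C$. Combining this with \eqref{eq-riesz} and letting $R\to\infty$, we get
\[
\sum_\lambda\|E_\lambda^*y\|^2\le C\|y\|^2\qquad(y\in\clh).
\]
By \eqref{eq-riesz} again, $\sum E_\lambda^*$ converges strongly to an idempotent $E^*$, and
\[
y\mapsto\big((E_\lambda^*y)_\lambda,\,(I-E^*)y\big)
\]
is an isomorphism of $\clh$ onto the Hilbert space sum $(\bigoplus\clh_\lambda)\oplus\ker E^*$. It carries $T^*$ to the direct sum of a diagonal tuple and $T^*|_{\ker E^*}$. The latter is similar to a spherical unitary by Corollary \ref{cor-ker}.
\end{proof}

To remove the assumption of discreteness we need one more observation.

\begin{Lemma}\label{lem-finite}
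Let $T$ be an $m$-hypercontraction with compact defect operator, and let $E$ be an idempotent commuting with $T$. If $\spec(T|_{\ran E})\subset\B^n$, then $E$ has finite rank.
\end{Lemma}

\begin{proof}
The function $z\mapsto(I-\la T,z\ra^*)^{-m}E^*$ extends holomorphically to a ball of radius greater than $1$. So the homogeneous expansion of $\Pi E^*$ converges in operator norm, and $\Pi E^*$ is compact. Also, for $y\in\ran E^*$,
\[
\la\sigma_T^k(I)y,y\ra=\binom{n+k-1}{k}\int\|\la T,\zeta\ra^{*k}y\|^2\,d\zeta\to0 .
\]
By \eqref{eq-model}, the restriction of $\Pi$ to $\ran E^*$ is a compact isometry.
\end{proof}

\begin{Theorem}\label{thm-normal}
Let $m\ge n$, and let $T$ be an $m$-hypercontractive $n$-tuple which has finite defect or, more generally, satisfies \eqref{eq-UTB}. The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $T$ is similar to a commuting normal tuple.
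\item[\textup{(ii)}] $\spec(T)\cap\B^n$ is totally disconnected and $T$ has linear resolvent growth.
\end{enumerate}
\end{Theorem}

\begin{proof}
Since $q_T(0)=D^2$, the defect operator is compact. Assume (i). We saw in Section \ref{sec-prel} that \eqref{eq-LRG} holds. By Lemma \ref{lem-finite}, the spectral projections of the normal tuple for the sets $\{|z|\le r\}$, $r<1$, have finite rank. So $\spec(T)\cap\B^n$ is discrete.

Assume (ii). Each point of the locally compact, totally disconnected set $\Lambda=\spec(T)\cap\B^n$ lies in a compact, relatively open subset of $\Lambda$. By Taylor's idempotent theorem \cite{Ta}, such a subset is the spectrum of the restriction of $T$ to the range of an idempotent commuting with $T$. By Lemma \ref{lem-finite} it is finite. Thus $\Lambda$ is discrete.

For a finite $F\subseteq\Lambda$, the space $\clq$ of Section \ref{sec-kernels} is the image of a subspace on which $\Pi$ is isometric. So $P_\clq\le\Pi\Pi^*$. For $z=(z',z'')\in\B^m$ with $z'\in\B^n$, we have $t_z\le t_{z'}$, and therefore $q(z)\le q_T(z')$. By Lemma \ref{lem-carl}, condition \eqref{eq-carl} holds uniformly in $F$. Now (i) follows from Proposition \ref{prop-carl}.
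\end{proof}

\section{Hypercontractions of order less than the dimension}\label{sec-sharp}

Now let $1\le m<n$. We construct a Cantor set in the sphere on which the $\bH_m$-norm of the Cauchy transform of a measure is essentially unchanged by complex conjugation of the measure. (Singular measures with Cauchy transform in the Drury-Arveson space were used for a different purpose by Hartz \cite{Ha}.) In this section $c$ and $C$ depend only on $n$, unless a subscript indicates otherwise.

For $0<t\le2$, a ball $\{\eta\in\partial\B^n:d(\zeta,\eta)\le t\}$ centered on the sphere has measure comparable to $t^n$. Consequently, for $s<t$, it contains at least $c(t/s)^n$ points at mutual $d$-distance at least $s$. Also, for any set $X\subset\partial\B^n$ with this separation,
\begin{equation}\label{eq-pack}
\sum_{y\in X\setminus\{x\}}\big(s/d(x,y)\big)^{2n}\le C\qquad(x\in X).
\end{equation}

Let $K\ge25$ be a constant, to be fixed below. Since $m<n$, there is an integer $R>K$ with $2R^m\le c(R/K)^n$. Put $s_k=R^{-k}$. Start with a one-point set $X_0\subset\partial\B^n$. Give each $x\in X_k$ exactly $2R^m$ children on the sphere, within $d$-distance $s_k$ of $x$ and at mutual distance at least $Ks_{k+1}$. Let $X_{k+1}$ be the set of all these children.

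By the triangle inequality for $d^{1/2}$ and induction, the points of $X_k$ are at mutual distance at least $Ks_k$. All descendants of $x\in X_k$ lie within distance $4s_k$ of $x$. Let $\Gamma$ be the set of limits of branches of this tree, and let $\Gamma_x$ be the set of limits of branches through $x$. The sets $\Gamma_x$, $x\in X_k$, partition $\Gamma$. Let $\mu$ be the probability measure with $\mu(\Gamma_x)=(2R^m)^{-k}$ for $x\in X_k$.

For a family of scalars indexed by the disjoint union of the $X_k$, put
\[
\|(\alpha_x)\|_*^2=\sum_{k\ge1}R^{mk}\sum_{x\in X_k}|\alpha_x|^2 .
\]
For $f\in C(\Gamma)$, let $f_x=\int_{\Gamma_x}f\,d\mu$ and $\|f\|_*=\|(f_x)\|_*$. Then $\|f\|_*\le\|f\|_\infty$. Define
\[
(\clc f)(z)=\int_\Gamma\frac{f(\zeta)\,d\mu(\zeta)}{(1-\la z,\zeta\ra)^m}\qquad(z\in\B^n).
\]

\begin{Lemma}\label{lem-tree}
If $K$ is large enough, then $\|\clc f\|_{\bH_m}$ and $\|f\|_*$ are comparable for $f\in C(\Gamma)$.
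\end{Lemma}

\begin{proof}
Let $\hat f(a)=\int\overline{h_a}^{\,2n}f\,d\mu$. The function $t_a^{-2n}\hat f(a)$ is holomorphic, with Taylor coefficients $\rho_{2n}(\alpha)\int\bar\zeta^\alpha f\,d\mu$. The space $\bH_{4n-m}$ is the Bergman space of the measure $t_a^{4n-m}d\tau$, and $\rho_{2n}^2/\rho_{4n-m}\asymp\rho_m$. Therefore
\begin{equation}\label{eq-berg}
\|\clc f\|_{\bH_m}^2\asymp\int|\hat f(a)|^2\,t_a^{-m}\,d\tau(a).
\end{equation}

For $y\in X_k$, put
\[
w_y=\sum_{j\ge1}R^{-(j-1)/2}\sum_{x\in X_{k+j},\ \Gamma_x\subseteq\Gamma_y}|f_x| .
\]
The inner sum has $(2R^m)^j$ terms. So, by the Cauchy-Schwarz inequality,
\begin{equation}\label{eq-w}
\|(w_y)\|_*\le\sum_{j\ge1}R^{-(j-1)/2}\,2^{j/2}\,\|f\|_*\le2\|f\|_* .
\end{equation}

Suppose that $t_a\ge s_k$, and that $\zeta,\eta\in\partial\B^n$ lie within distance $4s_k$ of $y\in X_k$. Then $d(\zeta,a)$, $d(\eta,a)$ and $d(y,a)$ are comparable, and
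\[
|\la\zeta-\eta,a\ra|\le d(\zeta,\eta)+2\,d(\zeta,\eta)^{1/2}d(\zeta,a)^{1/2}.
\]
Hence
\[
|h_a(\zeta)^{2n}-h_a(\eta)^{2n}|\le C\big(d(\zeta,\eta)/t_a\big)^{1/2}|h_a(y)|^{2n}.
\]
Writing $h_a^{2n}$ on $\Gamma_y$ as a telescoping sum along the branches, we obtain
\begin{equation}\label{eq-approx}
\Big|\hat f(a)-\sum_{y\in X_k}\overline{h_a(y)}^{\,2n}f_y\Big|\le C\Big(\frac{s_k}{t_a}\Big)^{1/2}\sum_{y\in X_k}|h_a(y)|^{2n}w_y .
\end{equation}

Consider the shell $s_k\le t_a\le s_{k-1}$, where $k\ge1$. On it, $\sum_{y\in X_k}|h_a(y)|^{2n}\le C_R$ by the separation of $X_k$. Also, $|h_a(y)|^{2n}$ has $\tau$-integral at most $C_R$ over the shell. Schur's test, \eqref{eq-berg}, \eqref{eq-w} and \eqref{eq-approx} now give $\|\clc f\|_{\bH_m}\le C_R\|f\|_*$.

For the converse, let $a_x=(1-K^{1/2}s_k)^{1/2}x$ for $x\in X_k$, $k\ge1$. Then $t_{a_x}=K^{1/2}s_k$ and $1\le h_{a_x}(x)\le2$. The matrix $\big(|h_{a_x}(y)|^{2n}\big)_{x,y\in X_k}$ is symmetric. By \eqref{eq-pack}, its off-diagonal row sums are at most $CK^{-n}$. So Schur's test, \eqref{eq-w} and \eqref{eq-approx} give
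\[
\|(\hat f(a_x))\|_*\ge\big(1-CK^{-n}-CK^{-1/4}\big)\|f\|_* .
\]
Fix $K$ so that the factor on the right is at least $1/2$. For two distinct indices $x,y$, in the same or in different generations, \eqref{eq-mob} gives $1-|\vp_{a_x}(a_y)|^2\le4/K$. Thus the points $a_x$ are separated in the Bergman metric. The sub-mean value inequality and \eqref{eq-berg} yield $\|(\hat f(a_x))\|_*\le C_K\|\clc f\|_{\bH_m}$.
\end{proof}

Let $\clq\ne\{0\}$ be the closure of $\{\clc f:f\in C(\Gamma)\}$ in $\bH_m(\B^n,\C)$. Comparing Taylor coefficients gives $M_{z_i}^*\clc f=\clc(\bar\zeta_if)$. So $\clq$ is $M_z^*$-invariant, and $T=P_\clq M_z|_\clq$ is a pure $m$-hypercontraction. Its defect has rank one, since $D^2$ is the compression to $\clq$ of the projection onto the constants.

As $\|\bar f\|_*=\|f\|_*$, Lemma \ref{lem-tree} shows that $J\clc f=\clc\bar f$ defines a bounded conjugate-linear operator on $\clq$. Fix $a\in\B^n$, and let $\phi_1,\dots,\phi_n$ be the components of $\vp_a$. Put $G_i=J\phi_i(T)^*J$. Then
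\[
\phi_i(T)^*\clc f=\clc(\bar\phi_if),\qquad G_i\clc f=\clc(\phi_if).
\]
So the $G_i$ commute with $T^*$. They are bounded independently of $a$, by Lemma \ref{lem-pb}. Since $|\vp_a|=1$ on $\Gamma$, we have $\sum G_i\phi_i(T)^*=I$. Hence $\kappa=\sum G_i^*\otimes\iota_i^*$ satisfies $\delta_{T_a}\kappa+\kappa\delta_{T_a}=I$, and Lemma \ref{lem-gap} gives \eqref{eq-inf}.

In particular $\spec(T)\subseteq\partial\B^n$. A normal tuple similar to $T$ would therefore be a spherical unitary. Then $\sigma_T^k(I)$ would be bounded below uniformly in $k$, which is impossible because $T$ is pure. This establishes our last result.

\begin{Theorem}\label{thm-sharp}
For $1\le m<n$ there is a pure $m$-hypercontractive $n$-tuple $T$, with defect of rank one, such that
\[
\spec(T)\subseteq\partial\B^n\qquad\text{and}\qquad\inf_{a\in\B^n}\gamma(\vp_a(T))>0,
\]
but $T$ is not similar to a normal tuple. Thus the tests for $m$-hypercontractions in Theorems \ref{thm-unitary} and \ref{thm-normal} are valid if and only if $m\ge n$.
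\end{Theorem}

\end{document}
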